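# A short proof of the adaptive capacity theorem for fading multiple access channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sreekumar, Dey and Pillai determined the adaptive capacity region of the Gaussian block-fading multiple access channel in which each transmitter knows only its own gain. We give a one-page proof that treats any number of users, any weights and any fading laws at once. The optimal rates are given by a single formula. All outage constraints follow by integrating the inequality $\sum_i\min\{x_i,a_i\}\le\min\{\sum_i x_i,\sum_i a_i\}$. We also recover the original explicit allocations and, as a by-product, obtain a formula for the capacity with optimal power control.

## 1. The theorem

There are $N$ users. User $i$ observes its own real fading coefficient $H_i$. In state $h$ it transmits with power $P_i(h)\ge0$ at rate $R_i(h)\ge0$. The $H_i$ are independent with arbitrary laws, and all functions are measurable. The power laws $P_i$ are arbitrary but, until Section 5, fixed. Put
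$$X_i=H_i^2P_i(H_i),\qquad f(s)=\tfrac12\ln(1+s).$$

The rates are *outage-free* if
$$\sum_{i\in S}R_i(h_i)\le f\Big(\sum_{i\in S}h_i^2P_i(h_i)\Big)\tag{1}$$
for every set $S$ of users and all states $h_i$. For weights $w\in[0,\infty)^N$, let $C(w)$ be the supremum of $\sum_i w_i\,\mathbb E R_i(H_i)$ over outage-free rates. The value $\infty$ is allowed, and $0\cdot\infty=0$.

Define the weighted quantiles
$$q_i(\lambda)=\min\{x\ge0:\ w_i\Pr(X_i>x)\le\lambda\},\qquad \lambda>0,$$
and write $q=(q_1,\dots,q_N)$. A *path* is a map $a:[0,\infty)\to[0,\infty)^N$ with nondecreasing coordinates and $\sum_i a_i(t)=t$. Every path is continuous.

**Theorem.** *For all $N$, fading laws, power laws and weights,*
$$C(w)=\int_0^\infty f\big(q_1(\lambda)+\dots+q_N(\lambda)\big)\,d\lambda .\tag{2}$$
*There is a path through all the points $q(\lambda)$. For any such path, the rates $R_i(h)=r_i(h^2P_i(h))$, where*
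$$r_i(x)=\int_0^\infty\frac{\min\{x,a_i(t)\}}{2(1+t)^2}\,dt,\tag{3}$$
*are outage-free and attain $C(w)$.*

## 2. Previous work and what is new

The model is due to Hwang, Malkin, El Gamal and Cioffi [2]. Pillai, Dey, Deshpande and Iyer [3] found the sum capacity for identically distributed links. Their rates $\alpha_if(x/\alpha_i)$ are the case $a_i(t)=\alpha_it$ of (3).

The general capacity theorem is due to Sreekumar, Dey and Pillai [1]. Most of their proof is spent verifying (1).

- For finitely many states, the rates are defined recursively. They are checked by an induction for two users and a lexicographic induction for $N$ users.
- For continuous laws, a different formula is checked by changing variables through compositions of distribution functions and their inverses. This involves differentiating those compositions, sorting the users and splitting the integrals.
- Weights are treated by a further reduction, written out for two users.

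A second route is through general theory. The problem is closely related to the dual of multi-marginal optimal transport with a submodular cost; see Carlier [4] and Bach [5]. Bach proves the corresponding identity on compact domains using transport duality. On finite domains he gives explicit maximizers by extending Edmonds' greedy algorithm, an approach he calls cumbersome for continuous domains. This route needs a duality theorem or a limit of discretizations, and a further limit for unbounded laws such as Rayleigh fading.

**What is new** is the allocation (3) and the proof it gives. The allocation is outage-free for *every* path, so the verification of (1) does not involve the fading laws at all. The proof uses no induction, discretization, duality theorem or smoothness assumption, and it has no separate cases for discrete laws, continuous laws or weights. To my knowledge, formula (10) for power control is also new.

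The ingredients have earlier sources. Identity (4) is the classical representation of a concave function as a mixture of truncations. Joining quantile vectors into a monotone curve, and splitting a threshold along it, is the stop-loss decomposition from risk theory; see Kaas et al. [6]. The converse is the quantile argument of [1], adapted to include weights. Everything needed is proved below.

## 3. Proof of the theorem

We use two elementary identities. The first is
$$f(s)=\int_0^\infty\frac{\min\{s,t\}}{2(1+t)^2}\,dt .\tag{4}$$
Both sides vanish at $s=0$ and have derivative $1/(2(1+s))$.

For the second, note that for $x\ge0$ we have $q_i(\lambda)>x$ if and only if $\lambda<w_i\Pr(X_i>x)$. So on $(0,\infty)$, the image of Lebesgue measure under $q_i$ is $w_i$ times the law of $X_i$. Thus
$$\int_0^\infty g(q_i(\lambda))\,d\lambda=w_i\,\mathbb E\,g(X_i)\qquad\text{whenever } g\ge0,\ g(0)=0.\tag{5}$$

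**Step 1: every path gives outage-free rates.** For $x\in[0,\infty)^N$ and $t\ge 0$,
$$\sum_i\min\{x_i,a_i(t)\}\le\min\Big\{\sum_ix_i,\ t\Big\}.$$
If $x$ lies on the path, then $x\le a(t)$ or $x\ge a(t)$ coordinatewise, so equality holds. Integrating and using (4) gives
$$\sum_i r_i(x_i)\le f\Big(\sum_ix_i\Big),\quad\text{with equality on the path.}\tag{6}$$
Since $r_i(0)=0$, setting $x_i=0$ for $i\notin S$ gives (1).

**Step 2: some path passes through every $q(\lambda)$.** Each $q_i$ is nonincreasing and vanishes for large $\lambda$. So the points $q(\lambda)$ are totally ordered coordinatewise and include $0$. The same holds for their closure $K$.

On $K$, the map $x\mapsto\sum_ix_i$ is therefore an $\ell^1$-isometry onto a closed set $T\ni0$, with nondecreasing inverse. Let $a$ be this inverse on $T$, and interpolate linearly across the bounded gaps of $T$. If $T$ is bounded, continue past $\max T$ by increasing only the first coordinate.

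**Step 3: such a path attains the integral in (2).** By (5) and the equality in (6),
$$\sum_iw_i\,\mathbb E\,r_i(X_i)=\int_0^\infty\sum_ir_i(q_i(\lambda))\,d\lambda=\int_0^\infty f\Big(\sum_iq_i(\lambda)\Big)d\lambda .$$

**Step 4: no outage-free rates do better.** Given outage-free rates $R_i$, define $\tilde q_i$ like $q_i$, with $R_i(H_i)$ in place of $X_i$. Fix $\lambda$, let $S=\{i:\tilde q_i(\lambda)>0\}$, and take $0\le y_i<\tilde q_i(\lambda)$ for $i\in S$. Then
$$w_i\Pr\big(R_i(H_i)>y_i\big)>\lambda\ge w_i\Pr\big(X_i>q_i(\lambda)\big).$$
So each user $i\in S$ has a state with rate above $y_i$ and received power at most $q_i(\lambda)$. Apply (1) to these states and let $y_i\uparrow\tilde q_i(\lambda)$. This gives
$$\sum_i\tilde q_i(\lambda)\le f\Big(\sum_iq_i(\lambda)\Big).$$
Integrate over $\lambda$. By (5), applied to the variables $R_i(H_i)$ with $g(x)=x$, the left side becomes $\sum_iw_i\,\mathbb ER_i(H_i)$. ∎

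## 4. Recovering the statements of [1]

The proof is complete. This section translates the theorem into the forms stated in [1], including the particular allocations given there. Let $F_i$ be the distribution function of $X_i$, and let $Q_i(u)=\inf\{x:F_i(x)\ge u\}$ for $0<u<1$.

### Sum capacity, weights and the region

For unit weights, $q_i(\lambda)=Q_i(1-\lambda)$ when $\lambda<1$, and $q_i(\lambda)=0$ otherwise. Hence the adaptive sum capacity is
$$\int_0^1 f\Big(\sum_iQ_i(u)\Big)\,du .$$

For general weights, scale so that all $w_i\le1$. The distribution function $1-w_i+w_iF_i$ on $[0,\infty)$ has tail $w_i\Pr(X_i>x)$. By (2), $C(w)$ is the sum capacity for these modified laws. For $N=2$ and $w=(1,\alpha)$, this is Theorem 21 and Lemma 22 of [1].

The achievable finite average-rate vectors form a convex set that is closed downward in $[0,\infty)^N$. By truncating the rates, we see that its support function at $w\ge0$ is $C(w)$. Its closure, the adaptive capacity region, is therefore
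$$\{\bar R\ge0:\ w\cdot\bar R\le C(w)\ \text{ for all } w\ge0\}.$$

### Free choice of the initial rates

For the rest of this section take unit weights, constant powers $P_i>0$, and nonnegative states lying in the supports of their laws. Write $x(S)=\sum_{i\in S}x_i$.

Let $m_i$ be the least point of the support of $X_i$. The vector $m=Q(0+)$ lies on the path. The allocations in [1] start from any $\rho\ge0$ with $\rho(S)\le f(m(S))$ for all $S$, with equality for the full set. Put
$$\hat r_i(x)=\rho_i+r_i(x)-r_i(m_i),\qquad x\ge m_i .$$

Apply (6) to the vector equal to $x$ on $S$ and to $m$ off $S$, and subtract the equality at $m$. By concavity of $f$,
$$\sum_{i\in S}\big(r_i(x_i)-r_i(m_i)\big)\le f\big(x(S)+m(S^c)\big)-f\big(m(S)+m(S^c)\big)\le f(x(S))-f(m(S)).$$
So $\hat r$ is outage-free. Also $\sum_i\hat r_i(x_i)=\sum_ir_i(x_i)$, so $\hat r$ is optimal and gives equality in (6) along the path.

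### Finitely many states

Here $Q(u)$ takes finitely many values $m=z^0\le z^1\le\dots\le z^L$. Choose a path that moves from $z^{l-1}$ to $z^l$ by raising coordinates $1,\dots,N$ in turn. Equality at its corners reads
$$\sum_{j\le i}\hat r_j(z^l_j)+\sum_{j>i}\hat r_j(z^{l-1}_j)=f\Big(\sum_{j\le i}z^l_j+\sum_{j>i}z_j^{l-1}\Big).\tag{7}$$
Solved for $\hat r_i(z_i^l)$, this is the recursion of Theorems 12 and 15 of [1].

### The integral formula

Suppose that no two of the $F_i$ are flat at the same level in $(0,1)$. Equivalently, no two of the $Q_i$ jump at the same point.

Take $x$ strictly between the ends of the support of $X_i$, and put $u=F_i(x)$. Then $Q_i(u)\le x\le Q_i(u+)$. So the path has a point $a(t)$ between $Q(u)$ and $Q(u+)$ with $a_i(t)=x$. For all but countably many $x$, this $t$ is unique and no $Q_j$ with $j\ne i$ jumps at $u$. For these $x$ we have $a_j(t)=Q_j(u)$ for $j\neq i$, and differentiating (3) gives
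$$r_i'(x)=f'(t)=f'\Big(x+\sum_{j\ne i}Q_j(F_i(x))\Big).\tag{8}$$

Let $\psi_i$ be the distribution function of $H_i$, and let $h_i(0)$ be the least point of its support. Since $r_i$ is Lipschitz, we may integrate (8). Substituting $x=P_iy^2$ gives
$$\hat r_i(P_ih^2)=\rho_i+\int_{h_i(0)}^h\frac{yP_i\,dy}{1+y^2P_i+\sum_{j\ne i}P_j\,\big(\psi_j^{-1}(\psi_i(y))\big)^2}.\tag{9}$$
This is the allocation of Theorems 17 and 20 of [1].

The condition on flat levels is not stated in [1], but it is necessary for the right side of (9) to be outage-free. Suppose $Q_i$ and $Q_j$ both jump at $u$, and let the path cross this jump in a straight line. The computation above still bounds each other coordinate of $a(t)$ below by its quantile, and the bound on $a_j(t)$ is strict inside the jump. So the right side of (9) is at least $\hat r$ for every user, and is strictly larger for user $i$ above the jump. It therefore violates (1) at $Q(v)$ for $v>u$, where $\hat r$ already gives equality.

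For example, let $P_1=P_2=1$ and let both gains be uniform on $[0,1]\cup[2,3]$. In state $(2,2)$ the right side of (9) gives sum rate $\frac12\ln12$, while the capacity is $\frac12\ln9$.

Thus we recover the integral allocation in every case in which it is valid. Formula (3) needs no such condition.

## 5. A by-product: optimal power control

For non-identical links, [1] reduces power control with finitely many states to a convex program, by showing that the optimal received power is monotone in the gain (Lemma 23). Combining paths with the marginal utilities of Tse and Hanly [7] gives this monotonicity for general laws, together with a formula for the optimum.

Let $V(p)$ be the supremum of $C(w)$ over power laws with $\mathbb EP_i(H_i)\le p_i$. Discard users with $w_i=0$ or with $H_i=0$ almost surely, and assume $\mathbb Ef(H_i^2)<\infty$. For prices $\mu\in(0,\infty)^N$, put
$$U_i(t)=\mathbb E\Big(\frac{w_i}{2(1+t)}-\frac{\mu_i}{H_i^2}\Big)^{+},\qquad \tau_i(h)=\Big(\frac{w_ih^2}{2\mu_i}-1\Big)^{+},$$
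where the event $H_i=0$ contributes zero to $U_i$.

**Proposition.** *If all $p_i>0$, then*
$$V(p)=\min_{\mu\in(0,\infty)^N}\Big\{\mu\cdot p+\int_0^\infty\max_iU_i(t)\,dt\Big\}.\tag{10}$$
*Every optimal choice of power laws satisfies $X_i=a_i(\tau_i(H_i))$ almost surely, for a minimizing $\mu$ and some path $a$. In particular, received power is nondecreasing in $|H_i|$.*

*Proof.* For any path, $\min\{x,a_i(t)\}=\int_0^t\mathbf 1\{a_i(s)<x\}\,da_i(s)$. Hence $x\ge\int_0^\infty\mathbf 1\{a_i<x\}\,da_i$, and Fubini's theorem gives $r_i(x)=\int_0^\infty\mathbf 1\{a_i<x\}f'\,da_i$. So for $h\ne0$,
$$w_ir_i(x)-\frac{\mu_ix}{h^2}\le\int_0^\infty\mathbf 1\{a_i<x\}\Big(w_if'-\frac{\mu_i}{h^2}\Big)da_i\le\int_0^\infty\Big(w_if'-\frac{\mu_i}{h^2}\Big)^{+}da_i .\tag{11}$$
The bracket is positive for $t<\tau_i(h)$ and negative for $t>\tau_i(h)$. Equality therefore holds throughout if and only if $x=a_i(\tau_i(h))$. In state $h=0$ it is best to use no power.

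Take expectations and sum over $i$. Since $\sum_ida_i=dt$,
$$\sum_i\mathbb E\big[w_ir_i(X_i)-\mu_iP_i(H_i)\big]\le\sum_i\int_0^\infty U_i\,da_i\le\int_0^\infty\max_iU_i(t)\,dt .$$
To attain equality, let $a_i(t)$ be the measure of the set of $s\in[0,t]$ at which $i$ is the least index maximizing $U_i(s)$, and take $X_i=a_i(\tau_i(H_i))$. The resulting powers are at most $w_i/(2\mu_i)$. By the theorem, rates of the form (3) suffice for every choice of power laws. Hence
$$\sup_{p'\ge0}\big\{V(p')-\mu\cdot p'\big\}=\int_0^\infty\max_iU_i(t)\,dt .\tag{12}$$

The function $V$ is concave, because the constraints (1) are jointly convex in powers and rates. It is finite, because $f(h^2P)\le f(h^2)+P/2$. It tends to infinity with each $p_i$, since user $i$ may transmit alone. So $V$ has a supergradient $\mu$ at $p$, and all $\mu_i>0$.

For this $\mu$, the supremum in (12) is attained at $p'=p$. Together with (12) for the other prices, this proves (10). Optimal power laws, with the path supplied by the theorem, must then give equality in (11) almost surely. ∎

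With finitely many states an optimum exists by compactness, so the proposition contains Lemma 23 of [1].
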